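# Optimal-Time Iterated Point Location in Orthogonal Subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional cascading finds one key in $k$ sorted lists at the cost of one search plus $O(1)$ time per list. Its planar counterpart locates one point in $k$ subdivisions. The known impossibility results for this problem apply only to pointer machines. We determine its complexity for orthogonal subdivisions on the word RAM and in the cell-probe model. For $n$ rectangles with polynomially bounded coordinates, $w$-bit words, and $O(S)$ space with $S\ge n$, the optimal query time is

$$\Theta\!\left(k\log\left(2+\frac{\log n}{k\log(wS/n)}\right)\right).$$

The lower bound holds for randomized structures. In particular, with near-linear space, $w=\Theta(\log n)$, and $k\le\log^{1-\varepsilon}n$, a query needs $\Omega(k\log\log n)$ probes, so searching the subdivisions independently is optimal. The proof assigns a scale to each probe and uses weighted cell sampling to show that every subdivision needs its own probes at many scales.

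## 1 Introduction

Chazelle and Guibas's *fractional cascading* [8] accelerates repeated searches for the same key. Formally, each vertex of a bounded-degree graph holds a sorted *catalog*, and the catalogs have total size $n$. A query gives a key and a connected set of $k$ vertices, and asks for the predecessor of the key in each of their catalogs. In linear space, every search after the first takes constant time. For polynomially bounded integer keys on a word RAM, the query time is therefore $O(\log\log n+k)$.

Many geometric data structures need the same operation with planar subdivisions in place of lists [2]. Chazelle and Liu [9] showed that fractional cascading does not extend to general subdivisions on a pointer machine. Afshani and Cheng [2] later gave nearly tight pointer machine bounds for orthogonal subdivisions.

These lower bounds do not apply to structures that use hashing or table lookup, which reduce a single orthogonal point location to $O(\log\log n)$ time [6]. On a word RAM with $\Theta(\log n)$-bit words, the best known time for locating a point in $k$ orthogonal subdivisions is $O(\min\{k\log\log n,\ k+\log n/\log\log n\})$. To our knowledge, no earlier lower bound excludes $O(\log\log n+k)$, which would match the one-dimensional result.

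We close this gap for every $k$, word size, and space bound. For $k\le\log^{1-\varepsilon}n$ and near-linear space, each subdivision costs $\Omega(\log\log n)$ probes, even when the catalog graph is a path. As $k$ approaches $\log n/\log\log n$, the cost per subdivision falls to a constant, and a new linear-space structure matches the lower bound throughout. As a further consequence, the constant-time steps of move structures [14] have no planar analogue.

## 2 Preliminaries

### 2.1 Notation

Logarithms are binary, and $[U]=\{0,\dots,U-1\}$. A *rectangle* is a product of two integer intervals. A rectangle in $[2^m]^2$ is *dyadic of shape $(a,b)$* if it consists of all points with given first $a$ bits of $x$ and given first $b$ bits of $y$. Words have $w\ge\log n$ bits, and space is measured in words. For a space bound $S\ge n$, put

$$\lambda=\lceil\log(wS/n)\rceil,\qquad f(k)=k\log\left(2+\frac{\log n}{k\lambda}\right).$$

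The function $f$ is increasing.

### 2.2 Iterated Point Location

An orthogonal subdivision can be refined into rectangles with a constant-factor increase in size, so we use the following formulation.

**Definition 2.1.** A *layer* is a partition of $[U]^2$ into rectangles, each with a $w$-bit label. The input consists of $k$ layers with at most $n$ rectangles in total, where $U\le n^{O(1)}$. An *iterated point location query* takes a point $q$ and returns, for every layer, the label of the rectangle containing $q$.

A *cell-probe structure* stores the input in $S$ cells of $w$ bits. Its query algorithm reads at most $t$ cells adaptively, and computation is free. A randomized structure may share random bits between preprocessing and querying. It must answer each query on each input correctly with probability at least $2/3$. Lower bounds in this model apply to the word RAM.

### 2.3 Fractional Cascading in the Plane

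On a pointer machine, query time $O(k+\operatorname{polylog}n)$ for general subdivisions requires nearly quadratic space [9]. For orthogonal subdivisions in linear space, the cost per catalog is $\Theta(\sqrt{\log n})$ on general catalog graphs, while catalog paths allow $O(\log n+k)$ time [2]. Afshani, Nekrich, and Staals [3] obtained speedups for lower envelopes of planes. Afshani [1] proved a pointer machine lower bound for dynamic one-dimensional catalogs.

Two cell-probe bounds are closest to ours. For $k=1$, the predecessor lower bound of Pătraşcu and Thorup [17, 18] applies. For rectangle stabbing in near-linear space, Pătraşcu [16] proved an $\Omega(\log_w n)$ bound. His instance consists of $\Theta(\log_w n)$ families of disjoint rectangles, so it forces only a constant number of probes per layer.

### 2.4 Orthogonal Point Location

Our lower bound is self-contained. The upper bounds use perfect hashing [10], constant-time computation of the most significant bit [11], and the following results.

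**Lemma 2.2** (Chan, Nekrich, Rahul, and Tsakalidis [7, Lemma 1]). *Point location among $N$ disjoint rectangles takes $O(1+\log_w N)$ time in $O(N)$ space.*

**Lemma 2.3** (de Berg and Schwarzkopf [5]; see [2, Section 2.1]). *For a layer with $N$ rectangles and $1\le r\le N$, there is a partition of $[U]^2$ into $O(r)$ rectangles, each meeting $O(N/r)$ rectangles of the layer.*

**Theorem 2.4** (Shi and JaJa [19]). *Any $n$ rectangles can be stored in $O(n)$ space so that the $k$ rectangles containing a query point are reported in $O(1+\log_w n+k)$ time.*

**Theorem 2.5** (Pătraşcu and Thorup [17]). *Predecessor search in a subset of $[U]$ takes $O(\log(2+\log_w U))$ time in linear space.*

## 3 Cell-Probe Lower Bound

We show that a query needs $\Omega(f(k))$ probes. Adding up $k$ single-layer bounds does not prove this. All layers share one query point, and one probe can make progress on many layers, as Section 4 shows.

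The proof has two parts. First, we hide $L$ nested choices of aspect ratio in each layer, and measure how closely the queries sharing a probe follow each layer's rectangles. A counting argument shows that $t$ probes can be relevant to only $O(t)$ of the $kL$ choices. Second, we show that a choice with no relevant probes could be predicted from a small sample of the memory, which is impossible.

Rectangles of separated aspect ratios also underlie the lower bounds in [1, 2, 16]. Publishing frequently probed cells and sampled cells goes back to cell-probe elimination [17] and cell sampling [12, 15]. We analyze the sample by planting one query in it, as in second moment proofs of the spread lemma [13].

### 3.1 Random Tilings

Until Section 3.5, assume $\log n\ge C_0k\lambda$ for a sufficiently large constant $C_0$. Set

$$m=\lfloor\log(n/k)\rfloor,\qquad g=\lfloor m/(2k)\rfloor,\qquad \Lambda=10\lambda.$$

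Let $L$ be the largest integer with $16^L\Lambda\le g$, and let $\ell_j=16^{L-j}\Lambda$ for $0\le j\le L$. Then $L\ge1$ and $kL=\Theta(f(k))$. Write $Q=[2^m]^2$, and let $\mu$ be the uniform probability measure on $Q$.

**Definition 3.1.** Layer $i\in[k]$ is generated as follows.

- Its *nodes of depth $0$* are all dyadic rectangles of shape $(2ig,\ m-2ig-\ell_0)$.
- Each node $v$ of depth $j<L$ receives an independent uniform bit $\sigma_v$. It is cut into $2^{\ell_j-\ell_{j+1}}$ equal strips, vertical if $\sigma_v=0$ and horizontal if $\sigma_v=1$. These strips are nodes of depth $j+1$.
- The nodes of depth $L$, called *tiles*, are the rectangles of the layer. The label of a tile lists the bits of its $L$ proper ancestors.

A node of depth $j$ has measure $2^{\ell_j-m}$, so there are $k2^{m-\Lambda}\le n$ tiles. Every tile of layer $i$ has shape $(a,m-\Lambda-a)$ with

$$2ig\le a\le(2i+1)g.\tag{1}$$

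Let $D$ denote this random input. The query $q$ is uniform in $Q$ and independent of $D$. Let $T_i(q)$ be the tile of layer $i$ containing $q$.

Fix a deterministic structure that makes exactly $t\le kL$ probes and may err. Note that $k,t\le m\le w\le2^\lambda$. All $o(1)$ terms below tend to zero as $n\to\infty$, uniformly in the other parameters.

### 3.2 Probe Densities

For a fixed input $D$, let $c_s(q)$ be the address probed at step $s\in\{1,\dots,t\}$ on query $q$. The *class* of $q$ at step $s$ and its *density* in a rectangle $R$ are

$$A_s(q)=\{q'\in Q: c_s(q')=c_s(q)\},\qquad d_s(q,R)=\frac{|A_s(q)\cap R|}{|R|}.$$

Call $(D,q)$ *regular* if the following hold for every step $s$ and all dyadic rectangles $R,R',B$ containing $q$.

- **(R1)** If $R\subseteq B$, then $d_s(q,B)\le2^\Lambda d_s(q,R)$.
- **(R2)** If $R,R',B$ have shapes $(a,b),(a',b'),(a,b')$ with $a\le a'$ and $b\ge b'$, then $d_s(q,R)\,d_s(q,R')\le2^\Lambda d_s(q,B)$.

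**Lemma 3.2.** *The pair $(D,q)$ is regular with probability $1-o(1)$.*

*Proof.* Fix $D$, $s$, and the shapes, so that $R,R',B$ are functions of $q$. For a class $A$, write $d(A,R)=|A\cap R|/|R|$.

For (R1), group the queries by rectangle and class:

$$\sum_{q\in Q}\frac{d_s(q,B)}{d_s(q,R)}=\sum_R\ \sum_{A:\,A\cap R\ne\emptyset}|R|\,d(A,B)\le\sum_R|R|=|Q|.$$

For (R2), fix $B$ and a class $A$ meeting it. Inside $B$, the rectangle $R$ depends only on $y$, and $R'$ depends only on $x$. Hence $\sum_{q\in B}d(A,R)\,d(A,R')=|B|\,d(A,B)^2$. Restricting the sum to $A\cap B$ gives

$$\sum_{q\in A\cap B}\frac{d_s(q,R)\,d_s(q,R')}{d_s(q,B)}\le|B|\,d(A,B)=|A\cap B|.$$

Thus both ratios have mean at most $1$ over $q$. By Markov's inequality and a union bound over steps and shapes, regularity fails with probability at most $2t(m+1)^42^{-\Lambda}=o(1)$. ∎

For a pair $(D,q)$, define $e_s$, $\alpha_{s,i}$, and the *scale* $\rho_{s,i}$ of step $s$ for layer $i$ by

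$$\mu(A_s(q))=2^{e_s-m},\qquad d_s(q,T_i(q))=2^{-\alpha_{s,i}},\qquad \rho_{s,i}=\max\{\alpha_{s,i},e_s,\Lambda\}.$$

A small scale means that the class is not much larger than the tile and fills a noticeable part of it. This cannot happen for two layers at once.

**Lemma 3.3.** *If $(D,q)$ is regular, then each step $s$ has a home layer $h(s)$ such that $\rho_{s,i}\ge g\,|i-h(s)|/3$ for all $i$.*

*Proof.* Take layers $i<i'$ whose tiles at $q$ have shapes $(a,m-\Lambda-a)$ and $(a',m-\Lambda-a')$. By (1), $a'-a\ge g(i'-i)$. Let $B\ni q$ have shape $(a,m-\Lambda-a')$. Then

$$d_s(q,B)\le\frac{\mu(A_s(q))}{\mu(B)}=2^{e_s-\Lambda-(a'-a)}.$$

Applying (R2) to the two tiles gives $\alpha_{s,i}+\alpha_{s,i'}+e_s\ge g(i'-i)$.

Let $h(s)$ minimize $\rho_{s,i}$ over $i$. For every $i$, each of $\alpha_{s,i}$, $\alpha_{s,h(s)}$, and $e_s$ is at most $\rho_{s,i}$, and the claim follows. ∎

### 3.3 Counting Step

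**Definition 3.4.** Given $(D,q)$, a pair $(i,j)\in[k]\times[L]$ is *quiet* if, for every integer $r\ge1$, fewer than $r$ steps $s$ satisfy

$$\ell_{j+1}<\rho_{s,i}\le6r\ell_j.\tag{2}$$

In a quiet pair, no probe has scale near $\ell_j$, and the probes of larger scale are sparse. Probes of scale at most $\ell_{j+1}$ are unrestricted.

**Lemma 3.5.** *If $(D,q)$ is regular, then at most $450t$ pairs are not quiet.*

*Proof.* For each pair $(i,j)$ that is not quiet, choose $r$ such that at least $r$ steps satisfy (2). Either at least $r/2$ of these steps have home $i$, or at least $r/2$ have other homes.

In the first case,

$$\sum_{s:\ h(s)=i,\ \rho_{s,i}>\ell_j/16}\frac{\ell_j}{\rho_{s,i}}\ge\frac1{12}.$$

A fixed step appears in these sums for only one $i$. Since the $\ell_j$ decrease by a factor of $16$, its contributions over all $j$ total at most $16\cdot\frac{16}{15}<18$. So the first case covers at most $216t$ pairs.

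In the second case, put $\Delta=18r\ell_j/g$. By Lemma 3.3, at least $r/2$ steps satisfy $1\le|i-h(s)|\le\Delta$. In particular $\Delta\ge1$. The real interval $[i-\Delta,i+\Delta]$ therefore contains at most $3\Delta$ integers, and it contains the homes of at least $\Delta g/(36\ell_j)$ steps.

Now fix $j$ and use the covering argument of the Hardy–Littlewood maximal inequality. Among these intervals, keep a minimal subfamily with the same union. It covers each point at most twice, so its radii sum to at most $2t\cdot36\ell_j/g$. Its union then contains at most $216t\ell_j/g$ integers, which bounds the number of layers in the second case. Since $\sum_j\ell_j\le\frac{16}{15}g$, the second case covers at most $231t$ pairs. ∎

### 3.4 Sampling Step

Fix a pair $(i,j)$ and write $\ell=\ell_j$, so that $\ell\ge160\lambda$. Let $G$ be the event that $(D,q)$ is regular, $(i,j)$ is quiet, and the query is answered correctly. We show that $\Pr[G]\le\frac12+o(1)$.

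The *frame* consists of the bits of layer $i$ at depths less than $j$. It determines the $2^{m-\ell}$ nodes of depth $j$, whose bits remain independent and uniform. Let $v(q)$ be the node of depth $j$ containing $q$. Let $R_0(q)$ and $R_1(q)$ be the vertical and horizontal strips of $v(q)$ of measure $2^{\ell/16-m}$ that contain $q$. The true child of $v(q)$ is the strip indexed by $\sigma_{v(q)}$.

#### 3.4.1 Published Cells

Call a cell *popular at step $s$* if the queries probing it at that step have measure at least $2^{2\ell-m}$. Each step has at most $2^{m-2\ell}$ popular cells. Independently of $(D,q)$, choose sets $Z_1,\dots,Z_t$ of addresses. Each address joins each set independently with probability $p=2^{-2\ell}$.

The *message* lists, for every step $s$, the addresses and contents of the popular cells and the contents of the cells in $Z_s$. The *view* consists of the frame, the sets $Z_s$, and the message. For a node $v$ of depth $j$, let

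$$\delta_v=\left|\Pr[\sigma_v=0\mid\text{view}]-\tfrac12\right|.$$

**Lemma 3.6.** $\mathbb E[\delta_{v(q)}]\le2^{-\ell/4}$.

*Proof.* Addresses take $O(w)$ bits, and $wS\le2^\lambda n\le2^{m+2\lambda+1}$. Pad each list of popular cells to its maximum length. The length of the message is then determined by the sets $Z_s$, and its expectation is

$$O(tw2^{m-2\ell})+twSp=O(2^{m-2\ell+3\lambda})\le2^{m-\ell}\cdot2^{-\ell/2}.$$

Given the frame and the sets $Z_s$, the $2^{m-\ell}$ bits $\sigma_v$ are independent and uniform. Their mutual informations with the message therefore sum to at most its expected length. Pinsker's inequality gives $\mathbb E[\delta_{v(q)}^2]\le2^{-\ell/2}$, and Jensen's inequality completes the proof. ∎

#### 3.4.2 Decoder

The decoder runs every query for as long as the published cells allow, and uses weights to compensate for the sampling. Define

$$\xi_s(q)=\begin{cases}1&\text{if $c_s(q)$ is popular at step $s$,}\\ p^{-1}\,\mathbf 1[c_s(q)\in Z_s]&\text{otherwise,}\end{cases}$$

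and let $W_s(q)=\prod_{u<s}\xi_u(q)$ for $1\le s\le t+1$. For $s\le t$, the *estimated density* is

$$\hat d_s(q,R)=\frac1{|R|}\sum_{q'\in A_s(q)\cap R}W_s(q').$$

Put $\theta=2^{-\ell/2}$. Let $\tau(q)$ be the first step $s$ at which $c_s(q)$ is not popular and $\hat d_s(q,R_z(q))\ge\theta$ for some $z\in\{0,1\}$. The *guess* $\gamma(q)$ is the smallest such $z$. If there is no such step, let $\tau(q)=t+1$, and let $\gamma(q)$ be the depth-$j$ bit of the label output for layer $i$. Finally, let

$$W(q)=W_{\tau(q)}(q),\qquad Y_v=\frac1{|v|}\sum_{q\in v}W(q).$$

The view determines $W(q)$ for every $q$, and it determines $\gamma(q)$ whenever $W(q)>0$. To see this, proceed by induction on $s$. If $W_s(q)>0$, the first $s-1$ cells probed by $q$ are published. The view then gives $c_s(q)$, or the output when $s=t+1$. Queries of weight zero keep that weight and contribute nothing to the estimates.

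We measure the success of the decoder by

$$X=\mathbb E\Big[W(q)\,\mathbf 1[\gamma(q)=\sigma_{v(q)}]\,\mathbf 1[Y_{v(q)}\le2^{\ell/8}]\Big].$$

**Lemma 3.7.** $X\le\frac12+2^{-\ell/8}$.

*Proof.* Fix $(D,q)$. We have

$$W(q)=1+\sum_{s=1}^t\mathbf 1[\tau(q)>s]\,W_s(q)\,(\xi_s(q)-1).$$

The first two factors of each term depend only on $Z_1,\dots,Z_{s-1}$. The third depends only on $Z_s$ and has mean zero. Thus $W(q)$ has mean $1$, and so $\mathbb E[Y_{v(q)}]=1$.

Given the view, a guess about $\sigma_v$ is correct with probability at most $\frac12+\delta_v$. Averaging over the queries in each node gives

$$X\le\mathbb E\Big[Y_{v(q)}\,\mathbf 1[Y_{v(q)}\le2^{\ell/8}]\,\big(\tfrac12+\delta_{v(q)}\big)\Big]\le\tfrac12+2^{\ell/8}\,\mathbb E[\delta_{v(q)}].$$

Now apply Lemma 3.6. ∎

#### 3.4.3 Planting

The decoder need not read a cell of small scale. The address of that cell is known before it is read, and the pattern of these addresses across queries already reveals the direction of the strips.

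**Lemma 3.8.** $X\ge\Pr[G]-o(1)$.

*Proof.* Given $(D,q)$, let $s^*$ be the first step with $\rho_{s,i}\le\ell/16$, or $t+1$ if there is none. Let $P$ be the set of steps $u<s^*$ at which $c_u(q)$ is not popular. Abbreviate $v=v(q)$, $\sigma=\sigma_v$, and $R_z=R_z(q)$.

Define the *planted* probability measure by $\Pr^*[E]=\mathbb E[W_{s^*}(q)\mathbf 1_E]$. Under it, $(D,q)$ has its original distribution. Given $(D,q)$, the memberships $c_u(q)\in Z_u$ for $u\in P$ are forced. All other memberships remain independent with probability $p$. By the definition of $X$,

$$X\ge{\Pr}^*\big[\tau(q)=s^*,\ \gamma(q)=\sigma,\ Y_v\le2^{\ell/8}\big].\tag{3}$$

We first show that planting has little effect on other queries. Fix $(D,q)\in G$, and list $P$ as $u_1,u_2,\dots$ in order of nondecreasing scale for layer $i$. Since $(i,j)$ is quiet, $\rho_{u_r,i}>6r\ell$. These cells are not popular, so $e_{u_r}<2\ell$, and hence $\alpha_{u_r,i}>6r\ell$. By (R1),

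$$d_{u_r}(q,v)\le2^{\Lambda-6r\ell}.\tag{4}$$

For $q'\in v$, let $F(q')=\{u\in P:c_u(q')=c_u(q)\}$. For every $s\le t+1$, we have $\mathbb E^*[W_s(q')\mid D,q]\le p^{-|F(q')|}$. Group the queries with $F(q')\ne\emptyset$ by the largest $r$ such that $u_r\in F(q')$. In that group $|F(q')|\le r$, so (4) gives

$$\frac1{|v|}\sum_{q'\in v:\,F(q')\ne\emptyset}p^{-|F(q')|}\le\sum_{r\ge1}2^{2r\ell}\,2^{\Lambda-6r\ell}\le2^{-3\ell}.\tag{5}$$

Since $|R_z|\ge2^{-\ell}|v|$, it follows for every $s\le t$ and $z\in\{0,1\}$ that

$$\mathbb E^*[\hat d_s(q,R_z)\mid D,q]\le d_s(q,R_z)+2^{-2\ell}.\tag{6}$$

Next suppose $s^*\le t$. Then $\alpha_{s^*,i}$, $e_{s^*}$, and $\Lambda$ are all at most $\ell/16$. In particular, $c_{s^*}(q)$ is not popular. The strip $R_\sigma$ contains $T_i(q)$ and is at most $2^{\ell/16}$ times larger. Also $d_{s^*}(q,v)\le2^{e_{s^*}-\ell}$. These facts and (R2), applied to the two strips of $v$, give

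$$d_{s^*}(q,R_\sigma)\ge2^{-\ell/8},\qquad d_{s^*}(q,R_{1-\sigma})\le2^{\Lambda+e_{s^*}-\ell+\ell/8}\le2^{-3\ell/4}.\tag{7}$$

On $G$, the event in (3) can fail only in the following four ways. We bound the planted probability that each occurs together with $G$.

1. *The decoder stops before $s^*$.* It can do so only at a step $u\in P$. There (4) gives $d_u(q,R_z)\le2^{-4\ell}$. By (6) and Markov's inequality, the probability is at most $2t(2^{-4\ell}+2^{-2\ell})/\theta$.

2. *We have $s^*\le t$ and $\hat d_{s^*}(q,R_{1-\sigma})\ge\theta$.* By (6) and (7), the probability is at most $(2^{-3\ell/4}+2^{-2\ell})/\theta$.

3. *We have $s^*\le t$ and $\hat d_{s^*}(q,R_\sigma)<\theta$.* By (7), the probability is at most
$$\sum_{s=1}^t\mathbb E\Big[W_s(q)\,\mathbf 1[d_s(q,R_\sigma)\ge2^{-\ell/8}]\,\mathbf 1[\hat d_s(q,R_\sigma)<\theta]\Big].$$
Fix $s$, $D$, and the samples, and average over $q$ in one node of depth $j+1$. At most $2^{\ell/8}$ classes have density at least $2^{-\ell/8}$ in this node. Each contributes its estimated density if that is below $\theta$, and zero otherwise. So the sum is at most $t2^{\ell/8}\theta$.

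4. *We have $Y_v>2^{\ell/8}$.* Since $W(q')\le\sum_{s=1}^{t+1}W_s(q')$, inequality (5) gives $\mathbb E^*[Y_v\mid D,q]\le2(t+1)$. The probability is at most $2(t+1)2^{-\ell/8}$.

If none of these occurs, then $\tau(q)=s^*$ and $\gamma(q)=\sigma$. When $s^*=t+1$, the last equality holds because the output is correct on $G$. All four bounds are $o(1)$, since $t\le2^\lambda$ and $\ell\ge160\lambda$. Finally, $\Pr^*[G]=\Pr[G]$, so (3) proves the lemma. ∎

### 3.5 Final Result

**Theorem 3.9.** *Let $1\le k\le n\le S$ and $w\ge\log n$. Every randomized cell-probe structure for iterated point location with $S$ cells needs $\Omega(f(k))$ probes, even when $U\le n$.*

*Proof.* First suppose $\log n\ge C_0k\lambda$. We may assume $t\le kL$. Fix the random bits so that the structure is correct with probability at least $2/3$ on $(D,q)$.

By Lemmas 3.7 and 3.8, $\Pr[G]\le\frac12+o(1)$ for every pair $(i,j)$. With Lemma 3.2, this gives

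$$\Pr[(D,q)\text{ is regular and }(i,j)\text{ is not quiet}]\ge\tfrac23-\tfrac12-o(1)\ge\tfrac17.$$

Summing over all pairs and applying Lemma 3.5 yields $450t\ge kL/7$. Hence $t=\Omega(f(k))$.

Otherwise $f(k)=O(k)$. Let each layer be one rectangle with a uniform $w$-bit label. For fixed random bits and a fixed query, $t$ probes allow at most $2^{tw}$ outputs. There are $2^{kw}$ equally likely answers, so $t\ge k$. ∎

**Remark 3.10.** The first case does not rely on labels. A tile of layer $i$ with ancestor bits $\sigma_0,\dots,\sigma_{L-1}$ has $a=2ig+\sum_j(1-\sigma_j)(\ell_j-\ell_{j+1})$, which determines those bits. So the bound also holds when a query returns only the tiles containing $q$.

## 4 Optimal-Time Iterated Point Location

We now match Theorem 3.9 on the word RAM. We use the grid recursion of Alstrup, Brodal, and Rauhe [4], which was applied to stabbing queries in [7], together with a universe reduction similar to Chan's [6]. Each recursive call takes constant time for all layers together, and it passes each layer to only one of its two children.

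### 4.1 Grids

Fix an integer constant $c\ge3$. A *$b$-instance* consists of at most $2^b$ labeled rectangles in $[2^{cb}]^2$, divided into at most $w$ layers. Here the rectangles of a layer are disjoint but need not cover the square.

Put $M=2^{\lceil b/2\rceil}$, so that coordinates have $2c$ digits in base $M$. A *digit interval* is the set of coordinates with a given prefix of digits. These intervals form an $M$-ary tree of height $2c$.

The *ends* of a rectangle are its smallest and largest $x$-coordinates. A rectangle *cuts* an interval if its $x$-range meets the interval without containing it. In that case the interval contains an end of the rectangle and is not a singleton. We use the same terms for $y$.

**Lemma 4.1.** *For a $b$-instance, the $x$-axis can be partitioned into $O(M)$ intervals, called columns, each cut by at most $M$ rectangles. The column containing a coordinate can be found in $O(1)$ time using $O(2^b)$ space. The same holds for rows on the $y$-axis.*

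*Proof.* There are at most $2M^2$ ends, counted with multiplicity. Call a digit interval *heavy* if it is the root or contains more than $M$ ends, and *light* otherwise. There are $O(M)$ heavy intervals.

Each heavy singleton becomes a column. Within every other heavy interval, greedily merge consecutive light children into columns containing at most $M$ ends. There are $O(M)$ maximal runs of light children, and two consecutive columns of one run contain more than $M$ ends together. So there are $O(M)$ columns.

Each heavy interval of length greater than one stores an array that maps the next digit to a column or a heavy child. The arrays take $O(M^2)=O(2^b)$ space, and a search reads at most $2c$ of them. ∎

**Lemma 4.2.** *Point location among at most $M$ rectangles of a $b$-instance reduces, in $O(1)$ time and $O(M)$ extra space, to one query in one of $4c^2$ precomputed $\lceil b/2\rceil$-instances. The same reduced query serves all layers.*

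*Proof.* Call a digit interval *occupied* if it is the root or contains an end of one of these rectangles. For $1\le e\le2c$, let $X_e$ be the set of left endpoints of all children of occupied intervals of length $M^e$. Then $|X_e|\le2M^2\le M^c$. Store the occupied intervals in a perfect hash table, each with its rank among the occupied intervals of the same length.

Given $x$, find the smallest $e\ge1$ for which an occupied interval of length $M^e$ contains $x$. Its child containing $x$ is unoccupied or a singleton, so no rectangle cuts that child. We may therefore replace $x$ by the child's left endpoint. The rank of this endpoint in $X_e$ is $M$ times the rank of the occupied interval, plus the next digit of $x$.

Define sets $Y_{e'}$ in the same way. For each pair $(e,e')$, restrict the rectangles to $X_e\times Y_{e'}$ and replace coordinates by their ranks. This preserves disjointness and gives a $\lceil b/2\rceil$-instance. ∎

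A *grid cell* is the product of a column and a row.

**Lemma 4.3.** *For every grid cell and every layer, at least one of the following holds:*

1. *a rectangle of the layer contains the cell;*
2. *all rectangles of the layer that meet the cell cut its column;*
3. *all rectangles of the layer that meet the cell cut its row.*

*Proof.* If (2) fails, some rectangle contains a full horizontal line of the cell. If (3) fails, some rectangle contains a full vertical line of the cell. These rectangles intersect, so they are equal, and (1) holds. ∎

### 4.2 Recursive Structure

**Lemma 4.4.** *There is a constant $C$, depending only on $c$, with the following property. For $b=O(w)$ and any integer $\beta\ge1$, a $b$-instance can be stored in $O(2^b(2^\beta w)^C)$ space so that a point is located in any $k$ chosen layers in $O(k\log(2+b/(k\beta)))$ time.*

*Proof.* If $b\le\beta$, tabulate all answers in $O(w2^{2c\beta})$ space.

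Otherwise build the grid of Lemma 4.1. In each grid cell, assign every layer to one valid case of Lemma 4.3. Store three $w$-bit masks recording this assignment, together with the labels for case (1). For each column and each row, apply Lemma 4.2 to the rectangles that cut it, and recurse on the resulting instances.

Let $2^bs(b)$ bound the space. There are $O(M)$ recursive instances and $M^2\le2^{b+1}$, so

$$s(b)\le O(w)+O(1)\cdot s(\lceil b/2\rceil).$$

The depth is at most $\lceil\log b\rceil$, which gives the claimed space.

A query carries a mask of active layers. It finds its grid cell and reports the labels of the active layers in case (1). It passes the active layers in case (2) to the column and those in case (3) to the row. It makes no call with an empty mask. Correctness follows from Lemmas 4.2 and 4.3.

Each call takes $O(1)$ time, plus $O(1)$ per reported answer. Calls at the same depth have disjoint nonempty masks, so there are at most $\min\{2^d,k\}$ calls at depth $d$. The maximum depth $d_0$ satisfies $2^{d_0}=O(1+b/\beta)$. Hence the total time is

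$$O\Big(k+\sum_{d=0}^{d_0}\min\{2^d,k\}\Big)=O\big(k\log(2+b/(k\beta))\big).\qquad∎$$

### 4.3 Final Result

We remove the space overhead with cuttings, as in [2].

**Theorem 4.5.** *For every $S\ge n$, iterated point location can be solved on the word RAM in $O(S)$ space and $O(f(k))$ worst-case query time. If at most $w$ layers are stored, the same bounds hold for any $k$ layers chosen at query time.*

*Proof.* If a query asks for all of $k>w$ layers, Theorem 2.4 gives $O(k)$ time. So assume that there are at most $w$ layers.

Choose $c$ with $U\le n^{c/2}$, and let $r=w^{C+1}$. If $r>\sqrt n$, then $\log_w n=O(1)$, and Lemma 2.2 handles each layer in constant time. Otherwise, it still handles each layer with at most $r$ rectangles in constant time.

For a layer with $N>r$ rectangles, Lemma 2.3 gives a coarse partition into $O(N/r)$ rectangles, each meeting $O(r)$ original ones. Label each coarse rectangle with a pointer to a structure from Lemma 2.2 for the original rectangles it meets. These structures take $O(n)$ space in total and answer queries in $O(1)$ time.

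The coarse layers form a $b$-instance with $2^b=\Theta(n/r)$ and $2^b\ge\sqrt n$. Apply Lemma 4.4 with $\beta=\lceil\lambda/C\rceil$. The space is $O((n/r)\,2^\lambda w^C)=O(S)$, and the query time is $O(f(k))$. ∎

Theorems 3.9 and 4.5 together give the bound stated in the abstract. For example, take linear space, $w=\Theta(\log n)$, and $k=\log n/(\log\log n)^2$. Both earlier methods spend $\Theta(\log\log n)$ time per layer, while the optimum is $\Theta(\log\log\log n)$.

## 5 Fractional Cascading and Move Structures in the Plane

Throughout this section, $w=\Theta(\log n)$ and $\varepsilon>0$ is fixed.

**Corollary 5.1.** *With $n\log^{O(1)}n$ space and $k\le\log^{1-\varepsilon}n$, fractional cascading on orthogonal subdivisions needs $\Omega(k\log\log n)$ probes for a query on $k$ catalogs, even when the catalog graph is a path. Independent searches with Chan's structure [6] attain this bound on every catalog graph.*

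*Proof.* Place the $k$ layers on a path. Since $\lambda=O(\log\log n)$, we have $f(k)=\Omega(k\log\log n)$, and Theorem 3.9 applies. Chan's structure takes linear space and $O(\log\log U)$ time per layer. ∎

**Corollary 5.2.** *A catalog path of any length can be stored in $O(n)$ space so that every subpath of $k$ catalogs is searched in $O(k\log(2+(\log_w n)/k))$ time. This is optimal for every $k$.*

*Proof.* Take $S=n$, and divide the path into groups of $w$ consecutive catalogs. Reduce each group to rank space and store it using Theorem 4.5. Mapping a query to the rank space of a group costs $O(f(1))$ by Theorem 2.5.

A subpath meets at most two groups partially, and each of these costs $O(f(k))$. Every full group costs $O(f(w))=O(w)$. Optimality follows from Theorem 3.9. ∎

Nishimoto and Tabei's move structure [14] stores a permutation that translates $n$ intervals in $O(n)$ space. After one predecessor search, it produces each further iterate of a point in constant time. This fails when intervals are replaced by rectangles.

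**Corollary 5.3.** *Consider permutations of a planar grid of polynomial size that act by translation on each of at most $n$ rectangles. With $n\log^{O(1)}n$ space and $k\le\log^{1-\varepsilon}n$, listing the first $2k$ iterates of a query point needs $\Omega(k\log\log n)$ probes.*

*Proof.* Take the input of Definition 3.1, and place $2k$ copies $Q_0,\dots,Q_{2k-1}$ of $Q$ side by side. For a tile $T$ of layer $i$, let $T^-$ be its reflection through the center of $Q$. Translate $T$ in $Q_{2i}$ onto $T^-$ in $Q_{2i+1}$. Translate $T^-$ in $Q_{2i+1}$ onto $T$ in $Q_{(2i+2)\bmod 2k}$. This defines a permutation with $2k2^{m-\Lambda}\le n$ rectangles.

The first $2k$ iterates of $q\in Q_0$ reveal the displacement of every tile $T_i(q)$, and hence its center. A dyadic rectangle is determined by its center, so Remark 3.10 applies. ∎

## 6 Conclusion

We have determined the query complexity of locating one point in $k$ orthogonal subdivisions, for every word size and every space bound that is at least linear. With near-linear space, logarithmic word size, and $k\le\log^{1-\varepsilon}n$, no structure improves on independent searches by more than a constant factor.

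Our lower bound is at most $O(k+\log_w n)$, as it must be for catalog paths. It therefore leaves open whether $O(\log n+k)$ time is possible on the word RAM for longer queries in general catalog graphs. We have also not optimized construction time, and tight bounds for non-orthogonal subdivisions remain open.

## References

[1] P. Afshani. A lower bound for dynamic fractional cascading. *SODA*, 2021.

[2] P. Afshani and P. Cheng. 2D fractional cascading on axis-aligned planar subdivisions. *FOCS*, 2020. arXiv:2009.05541.

[3] P. Afshani, Y. Nekrich, and F. Staals. Convexity helps iterated search in 3D. *SoCG*, 2025.

[4] S. Alstrup, G. S. Brodal, and T. Rauhe. New data structures for orthogonal range searching. *FOCS*, 2000.

[5] M. de Berg and O. Schwarzkopf. Cuttings and applications. *Int. J. Comput. Geom. Appl.*, 5, 1995.

[6] T. M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. *ACM Trans. Algorithms*, 9, 2013.

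[7] T. M. Chan, Y. Nekrich, S. Rahul, and K. Tsakalidis. Orthogonal point location and rectangle stabbing queries in 3-d. *ICALP*, 2018. arXiv:1805.08602.

[8] B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica*, 1, 1986.

[9] B. Chazelle and D. Liu. Lower bounds for intersection searching and fractional cascading in higher dimension. *J. Comput. Syst. Sci.*, 68, 2004.

[10] M. L. Fredman, J. Komlós, and E. Szemerédi. Storing a sparse table with O(1) worst case access time. *J. ACM*, 31, 1984.

[11] M. L. Fredman and D. E. Willard. Surpassing the information theoretic bound with fusion trees. *J. Comput. Syst. Sci.*, 47, 1993.

[12] K. G. Larsen. Higher cell probe lower bounds for evaluating polynomials. *FOCS*, 2012.

[13] E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik. A second moment proof of the spread lemma. arXiv preprint, 2022.

[14] T. Nishimoto and Y. Tabei. Optimal-time queries on BWT-runs compressed indexes. *ICALP*, 2021.

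[15] R. Panigrahy, K. Talwar, and U. Wieder. Lower bounds on near neighbor search via metric expansion. *FOCS*, 2010.

[16] M. Pătraşcu. Unifying the landscape of cell-probe lower bounds. *SIAM J. Comput.*, 40, 2011.

[17] M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.

[18] M. Pătraşcu and M. Thorup. Randomization does not help searching predecessors. *SODA*, 2007.

[19] Q. Shi and J. JaJa. Novel transformation techniques using Q-heaps with applications to computational geometry. *SIAM J. Comput.*, 34, 2005.
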